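\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\defn}{\coloneqq}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Hess}{Hess}
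\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{Wick Rotation and Particle Creation\\ on Time-Symmetric Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We study a heavy scalar field on a spatially compact background that undergoes a single time-symmetric bounce.
  The background is analytic in time and has no spatial symmetry.
  We show that the modes defining the out vacuum can be Wick rotated, and that the Bogoliubov coefficient then becomes the flux of a solution of an elliptic equation.
  From this we derive the worldline instanton formula at the level of the exponent: as the mass $m$ tends to infinity, the probability of creating a pair is $\exp(-4md + o(m))$.
  Here $d$ is the distance, in the Wick rotated metric, from the slice of time symmetry to the set where this metric degenerates.
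  We also find the exponent for modes localized in a given region of space.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a globally hyperbolic spacetime, and let $Y > 0$ and $Y_0$ be real functions on it.
This paper is about the \emph{Klein--Gordon operator}
\begin{equation*}
  K = \Box_g + Y_0 + m^2 Y,
  \qquad
  \Box_g = -\abs{g}^{-\frac12} \partial_\mu \abs{g}^{\frac12} g^{\mu\nu} \partial_\nu,
\end{equation*}
for large $m$.
One may read $m^2 Y$ as a variable squared mass.
If $Y_0$ is the conformal coupling term, one may also read $K$ as describing a conformally coupled field of constant mass $m$ on $(M, Yg)$.
In both cases heavy particles move along geodesics of $Yg$.

On a static stable background there is one natural vacuum.
Derezi\'nski and Siemssen \cite{DS-static} obtained its Feynman propagator in three ways: by splitting solutions into frequencies, as a boundary value of the resolvent of $K$, and by Wick rotation.
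On a background that is only asymptotically static there are two natural vacua, \emph{in} and \emph{out}.
The first two constructions have been carried over to many such backgrounds \cite{DS-QFT,vasy,nakamura-taira,molodyk-vasy,amar,derezinski-gass}.
The third one was regarded in \cite{DS-static} as special to the static case.
Later work on non-static Wick rotations concerns a neighbourhood of a Cauchy surface \cite{gerard-wrochna}, or complex metrics in general \cite{kontsevich-segal}.

Physicists, however, rely on a non-static Wick rotation to answer the basic quantitative question about the two vacua: how likely is it that the in vacuum contains out particles?
Their recipe is the following:
\begin{enumerate}
  \item replace $t$ by $\im\sigma$, so that $Yg$ becomes Riemannian;
  \item find the relevant closed trajectory of the Euclidean particle, the \emph{worldline instanton};
  \item the probability of creating a pair is then $\e^{-S}$ to leading order, where $S$ is the action of the instanton.
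\end{enumerate}
This goes back to \cite{brezin-itzykson,popov,affleck} and was developed for inhomogeneous fields in \cite{dunne-schubert}.
See \cite{chung} for the cosmological version and \cite{fecit} for a recent account.
The derivation is a saddle point evaluation of a formal path integral.

If the background is spatially homogeneous, the equation splits into ordinary differential equations.
The recipe then amounts to the formula of Dykhne \cite{dykhne}, which can be proven by the complex WKB method \cite{fedoryuk,joye-kunz-pfister}.
Without a separation of variables the situation is different.
Adiabatic theory gives exponentially small \emph{upper} bounds on transition probabilities \cite{nenciu,martinez}.
A matching lower bound is harder, because infinitely many modes are coupled and their contributions could cancel.
Exact cancellations do occur, see Remark~\ref{rem:reflectionless}.
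The rigorous results on strong external fields known to us deal with other questions, such as the energy of the vacuum in a static magnetic field \cite{gravejat} or bound states crossing the spectral gap \cite{pickl-duerr}.
To our knowledge, the instanton exponent has not been established for any class of time-dependent backgrounds in which the Klein--Gordon equation does not separate.

We establish it for backgrounds on $\RR \times \Sigma$, with $\Sigma$ compact, that are analytic and even in time and undergo a single bounce.
The dependence on space is only required to be smooth.
Let $\cN$ be the expected number of created pairs and $\cP$ the probability that the vacuum persists.
Our main result, Thm.~\ref{thm:main}, says that
\begin{equation}\label{eq:intro}
  \lim_{m \to \infty} \frac{1}{m} \log \cN
  = \lim_{m \to \infty} \frac{1}{m} \log (1 - \cP)
  = -4d.
\end{equation}
Here $d$ is the distance, in the Wick rotation of $Yg$, from the slice $\{\sigma = 0\}$ to the set where the Wick rotation of $Y$ vanishes.
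A shortest geodesic and its mirror image, traversed forth and back, form a closed trajectory of action $4md$.
This is the instanton.
In general it is curved in space.
One consequence is that treating each point of space as a homogeneous universe can underestimate $\cN$ by an exponentially large factor (Remark~\ref{rem:local}).
The theorem also gives the exponent for modes localized in an open subset of $\Sigma$.

The proof does not use WKB expansions.
We first continue the out modes to imaginary times, where they solve a real semiclassical Schr\"odinger equation on a cylinder $[0,\sigma_1] \times \Sigma$.
Nothing is imposed at the top of the cylinder, but the continued modes turn out to obey a radiation condition there.
The Bogoliubov coefficient is \emph{exactly} their conserved flux (Sects.~\ref{sec:wick} and~\ref{sec:flux}).
Particle creation is thereby converted into tunnelling through a barrier.
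The upper bound is then an Agmon estimate.
For the lower bound we show that an abnormally small flux forces the solution to be abnormally small in the whole region behind the barrier, and that this contradicts the maximum principle.

Several tools come from the theory of Schr\"odinger operators.
The analogous relation between resonance widths and the Agmon distance \cite{agmon} is due to Helffer and Sj\"ostrand \cite{helffer-sjostrand}; see \cite{grigis-martinez} for a model of tunnelling in phase space.
Carleman estimates were used to bound widths from below by Burq \cite{burq}.
The idea of crossing the boundary of the barrier with a small Carleman weight, so as to keep the sharp exponent, is that of Dalla Venezia and Martinez \cite{dalla-venezia-martinez}, which is the closest predecessor of Sect.~\ref{sec:lower}.
The monotone energy of Sect.~\ref{sec:flux} is in the spirit of \cite{kato,datchev}, and the logarithmic transformation at the end of Sect.~\ref{sec:lower} in that of \cite{evans-ishii}.

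We should say what is not proven here.
We obtain the exponent but not the prefactor.
The time reflection symmetry is essential, since it makes the Wick rotated equation real.
We do not treat general electromagnetic fields, nor instantons that end at a singularity of the conformal class of $g$.

\subsection*{Notation and conventions}

$\Sigma$ is a compact connected manifold without boundary, equipped with a smooth positive density $\dif x$.
The scalar product of $L^2(\Sigma)$ is $(\,\cdot\,|\,\cdot\,)$, antilinear in the first argument, and its norm is $\norm{\,\cdot\,}$.
The Sobolev spaces of $\Sigma$ are $H^s$.
We write $\nabla_x$ for the differential on $\Sigma$ and $\dv$ for the divergence defined by $\dif x$.

We set $h \defn 1/m$ and always assume that $m$ is large.
Positive constants $C, c$ may depend on the background and on auxiliary choices such as cutoffs, but not on $m$ or on the solution.
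Constants that may depend on $m$ are written $C_m$.
The norm of $H^1_h$ is the $H^1$ norm with each derivative multiplied by $h$.

\section{Klein--Gordon operator on a time-symmetric spacetime}

Let $M = \RR \times \Sigma$ and $g = -\ell^2 \dif t^2 + g_t$.
We use a harmonic time coordinate, which means that $\abs{g}^{\frac12} = \ell^2 \dif x$.
After multiplication by $\ell^2$, the equation $Ku = 0$ reads
\begin{equation}\label{eq:kg}
  \partial_t^2 u + H(t) u = 0,
  \qquad
  H(t) \defn -\dv a(t) \nabla_x + q(t) + m^2 U(t),
\end{equation}
where $a = \ell^2 g_t^{-1}$, $q = \ell^2 Y_0$ and $U = \ell^2 Y$.
Note that $Yg = U(-\dif t^2 + a^{-1})$.
All our hypotheses are expressed through the symmetric tensor $a$ and the functions $q, U$.

\begin{assumption}\label{asm:analytic}
  For some $\sigma_1 > 0$, the coefficients $a, q, U$ are holomorphic in $t$, with values in smooth fields on $\Sigma$, near the strip $\abs{\Im t} \leq \sigma_1$.
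  They are even in $t$ and real for real $t$.
  As $\abs{t} \to \infty$ in the strip, they converge in $C^2(\Sigma)$ to smooth limits, with an error $O(\abs{t}^{-1-\nu})$ for some $\nu > 0$.
  Both $a$ and $U$ are positive for real $t$ and in the limit.
\end{assumption}

It follows that the coefficients are real also for imaginary $t$.

\begin{assumption}\label{asm:bounce}
  \leavevmode
  \begin{enumerate}
    \item[(i)] If $\Re t \geq 0$ and $0 \leq \Im t \leq \sigma_1$, then $\Im a \geq 0$ and $\abs{\Im q} \leq C \Im U$.
    \item[(ii)] $a(\im\sigma) > 0$ for $0 \leq \sigma \leq \sigma_1$, and $\partial_\sigma U(\im\sigma, x) < 0$ for $0 < \sigma \leq \sigma_1$, $x \in \Sigma$.
  \end{enumerate}
\end{assumption}

Condition (i) is a sign condition of the same kind as the allowability of complex metrics in \cite{kontsevich-segal}.
By the Cauchy--Riemann equations it implies that $a$ and $U$ are non-decreasing for real $t > 0$, which is why we speak of a single bounce.
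It also implies
\begin{equation}\label{eq:a-monotone}
  \partial_\sigma a(\im\sigma) \leq 0.
\end{equation}

The Euclidean side of the problem lives on $X \defn [0,\sigma_1] \times \Sigma$.
We put
\begin{equation*}
  G \defn \dif\sigma^2 + a(\im\sigma)^{-1},
  \qquad
  V(\sigma,x) \defn -U(\im\sigma,x),
  \qquad
  \cA \defn \{V \geq 0\} \subset X.
\end{equation*}
Gradients, Hessians and lengths of vectors on $X$ refer to $G$.
The Wick rotation of $Yg$ is $-V G$.
It is Riemannian near $\sigma = 0$ and degenerates on the boundary of $\cA$.

For a non-empty open set $O \subset \Sigma$, let $\rho_O$ be the distance from $\{0\} \times O$ in the degenerate metric $\max(-V,0)\, G$.
It is a Lipschitz function with $\abs{\nabla\rho_O}^2 \leq \max(-V,0)$ almost everywhere.
If $\cA \neq \emptyset$, we define
\begin{equation*}
  d(O) \defn \min_{\cA} \rho_O > 0.
\end{equation*}
We call $O$ \emph{admissible} if $\cA \neq \emptyset$ and there is $\sigma_0 \in (0,\sigma_1)$ such that $\rho_O \geq d(O)$ on $\{\sigma = \sigma_0\}$.
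In other words, the ball of radius $d(O)$ around $O$ should not reach the edge of the strip of analyticity.
In this case
\begin{equation}\label{eq:admissible}
  \rho_O \geq d(O) \quad\text{on}\quad \cA \cup \{\sigma \geq \sigma_0\}.
\end{equation}
If $\cA$ contains a whole slice $\{\sigma = \sigma_0\}$ with $\sigma_0 < \sigma_1$, then every $O$ is admissible.

\begin{remark}\label{rem:examples}
  Let $q$ be static and
  \begin{equation}\label{eq:example}
    U(t,x) = U_\infty(x) - v(x) \sech^2 t,
    \qquad
    a(t,x) = a_\infty(x) - a_1(x) \sech^2 t,
  \end{equation}
  with arbitrary smooth $0 < v < U_\infty$ and $a_\infty > 0$.
  Take $\sigma_1 < \pi/2$ so close to $\pi/2$ that $V > 0$ on $\{\sigma = \sigma_1\}$, and let $a_1 \geq 0$ be small enough that $a(\im\sigma_1) > 0$.
  Since $\Im \sech^2 t \leq 0$ on the half-strip, both assumptions hold, and every $O$ is admissible.
  The same is true for the profiles $(1+t^2)^{-p}$ with $\frac12 < p \leq 2$, where $\sigma_1 < 1$.
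  One can also superpose several profiles with different spatial coefficients.
\end{remark}

\section{In and out modes}

Let $H_\infty$ be the limit of $H(t)$.
For large $m$ all these operators are strictly positive, and we set $\omega \defn H_\infty^{1/2}$.
We identify solutions with their Cauchy data at $t = 0$.
The conserved \emph{charge form}
\begin{equation*}
  Q(u_1,u_2) \defn -\im \bigl( (u_1 \,|\, \partial_t u_2) - (\partial_t u_1 \,|\, u_2) \bigr)
\end{equation*}
is bounded on $\mathcal{W} \defn H^{1/2} \oplus H^{-1/2}$.
The next proposition is standard, compare \cite{DS-QFT}.

\begin{proposition}
  The wave operator at $t \to +\infty$, comparing \eqref{eq:kg} with $\partial_t^2 u + H_\infty u = 0$, exists on $H^1 \oplus L^2$.
  It extends to an automorphism of $\mathcal{W}$ that preserves $Q$.
\end{proposition}
\begin{proof}
  By Cauchy's estimates, the time derivatives of the coefficients are integrable over $\RR$ in the norm of $C^2(\Sigma)$.
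  The energy $\norm{\partial_t u}^2 + (u \,|\, H(t) u)$ has the derivative $(u \,|\, H'(t) u)$.
  Hence, by Gronwall's lemma, the evolution is bounded on $H^1 \oplus L^2$ uniformly in both times.
  The same argument applied to $\partial_t u$, which solves the equation with the source $-H'(t)u$, gives a uniform bound on $H^2 \oplus H^1$.
  The norm of $H(t) - H_\infty \colon H^2 \to L^2$ is integrable.
  By Cook's method the wave operator and its inverse exist as strong limits on $H^1 \oplus L^2$.
  They preserve $Q$, which puts $H^1 \oplus L^2$ in duality with $L^2 \oplus H^{-1}$.
  So they are bounded on the latter space too, and by interpolation on $\mathcal{W}$.
\end{proof}

For $f \in L^2(\Sigma)$, the \emph{out mode} $u_f$ is the image of $\e^{\im t\omega} (2\omega)^{-1/2} f$ under the wave operator.
It satisfies
\begin{equation}\label{eq:charge}
  2 \Im (u_f \,|\, \partial_t u_f) = Q(u_f,u_f) = \norm{f}^2.
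\end{equation}
On the $Q$-orthogonal complement of the out modes, $Q$ is negative definite.

The mirror image $\check u_f(t) \defn u_f(-t)$ behaves like $\e^{-\im t\omega} (2\omega)^{-1/2} f$ as $t \to -\infty$.
It is therefore a normalized in mode of the opposite frequency.
The \emph{Bogoliubov coefficient} is the bounded operator $\beta$ defined by $(f_1 \,|\, \beta f_2) \defn Q(u_{f_1}, \check u_{f_2})$.
If $\beta$ is Hilbert--Schmidt, the expected number of pairs created in the charged field and the vacuum persistence probability are \cite{derezinski-gerard}
\begin{equation*}
  \cN = \Tr \beta^* \beta,
  \qquad
  \cP = \det(1 + \beta^* \beta)^{-1}.
\end{equation*}
Evaluating $Q$ at $t = 0$, we find that $\beta = \im B$, where $B$ is self-adjoint and
\begin{equation}\label{eq:B}
  (f \,|\, B f) = 2 \Re \bigl( u_f(0) \,\big|\, \partial_t u_f(0) \bigr).
\end{equation}
We measure the creation of particles in modes localized in $O$ by
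\begin{equation*}
  b_m(O) \defn \sup \bigl\{ \abs{(f \,|\, \beta f)} \;\big|\; \norm{f} = 1,\ \supp u_f(0) \subset \overline{O} \bigr\}.
\end{equation*}
Such modes exist:

\begin{proposition}\label{prop:onto}
  The map $f \mapsto u_f(0)$ is an isomorphism from $L^2$ onto $H^{1/2}$.
\end{proposition}
\begin{proof}
  By \eqref{eq:charge}, $\norm{f}^2 \leq C_m \norm{u_f(0)}_{H^{1/2}} \norm{f}$, so the map is injective with closed range.
  If $p \in H^{-1/2}$ annihilates the range, then the solution with data $(0,p)$ is $Q$-orthogonal to all out modes and has zero charge.
  Thus $p = 0$.
\end{proof}

\section{Wick rotation}\label{sec:wick}

Substituting $t = \im\sigma$ in \eqref{eq:kg} and multiplying by $h^2$, we obtain the operator
\begin{equation*}
  P \defn -h^2 \bigl( \partial_\sigma^2 + \dv a(\im\sigma) \nabla_x \bigr) + h^2 q(\im\sigma) - V.
\end{equation*}
It is a semiclassical Schr\"odinger operator on $X$ with real coefficients, and $\cA$ is its classically allowed region.
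We denote by $\mathcal{F}$ the unitary Fourier transformation in $\sigma$, with kernel $(2\pi)^{-1/2} \e^{-\im\xi\sigma}$.

\begin{proposition}\label{prop:wick}
  There is a bounded linear map $L^2(\Sigma) \ni f \mapsto w_f \in H^1(X)$ such that $w = w_f$ has the following properties.
  \begin{enumerate}
    \item[\normalfont(a)] $Pw = 0$ and $w(0) = u_f(0)$. For all $\phi \in H^1(X)$ vanishing near $\sigma = \sigma_1$,
      \begin{equation}\label{eq:weak}
        \int_X \bigl( h^2 G(\nabla\bar\phi, \nabla w) + (h^2 q - V) \bar\phi w \bigr)\, \dif\sigma\, \dif x
        = -\im h^2 \bigl( \phi(0) \,\big|\, \partial_t u_f(0) \bigr).
      \end{equation}
    \item[\normalfont(b)] The function $n(\sigma) \defn \norm{w(\sigma)}^2$ is non-increasing.
    \item[\normalfont(c)] If $0 < s < \sigma_1$ and $\chi \in C^\infty_{\mathrm c}((s,\sigma_1))$, then
      \begin{equation}\label{eq:radiation}
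        \int_0^\infty \norm{\mathcal{F}(\chi w)(\xi)}^2\, \dif\xi \leq C h^2 n(s).
      \end{equation}
  \end{enumerate}
\end{proposition}
\begin{proof}
  The Cauchy problem in complex time is ill-posed, so we pass through finite dimensions.
  Let $\Pi_j$ project onto the first $j$ eigenfunctions of $H_\infty$.
  Let $f$ be a finite combination of eigenfunctions and $u^0(t) \defn \e^{\im t\omega} (2\omega)^{-1/2} f$.
  For large $j$, let $u_j$ be the solution in $\Ran \Pi_j$ of
  \begin{equation*}
    \partial_t^2 u_j + \Pi_j H(t) u_j = 0
  \end{equation*}
  such that $u_j - u^0$ and its derivative tend to zero as $\Re t \to +\infty$.
  It is given by a Volterra equation along horizontal half-lines, and is holomorphic on the strip.

  On the real axis, $u_j - u^0$ solves the truncated equation with the source $-\Pi_j (H - H_\infty) u^0$.
  The energy estimate is uniform in $j$.
  It bounds the energy norm of $u_j - u^0$ at time $t$ by $C_m \int_t^\infty \norm{(H - H_\infty) u^0}\, \dif t'$.
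  Every weak limit is thus a solution of \eqref{eq:kg} asymptotic to $u^0$.
  Hence the Cauchy data of $u_j$ at $t = 0$ converge weakly in $H^1 \oplus L^2$ to those of $u_f$.
  Moreover, $u_j$ satisfies \eqref{eq:charge}.

  Now let $t = r + \im\sigma$ with $r \geq 0$ and $0 \leq \sigma \leq \sigma_1$.
  By Assumption~\ref{asm:bounce}(i), for large $m$,
  \begin{equation*}
    \partial_r \Im (u_j \,|\, \partial_t u_j) = -\Im (u_j \,|\, H(t) u_j) \leq -\tfrac12 m^2 \bigl( u_j \,\big|\, (\Im U)\, u_j \bigr).
  \end{equation*}
  As $r \to \infty$, $\Im (u_j \,|\, \partial_t u_j)$ tends to $\frac12 \norm{\e^{-\sigma\omega} f}^2 \geq 0$.
  Put $w_j(\sigma) \defn u_j(\im\sigma)$ and $n_j \defn \norm{w_j}^2$.
  Then $n_j'(\sigma) = -2 \Im (u_j \,|\, \partial_t u_j)(\im\sigma)$, and integration over $r$ gives
  \begin{equation}\label{eq:dissipation}
    -n_j'(\sigma) \geq m^2 \int_0^\infty \bigl( u_j \,\big|\, (\Im U)\, u_j \bigr)(r + \im\sigma)\, \dif r \geq 0.
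  \end{equation}
  This is (b) for $w_j$.
  The equation for $w_j$ yields
  \begin{equation*}
    \int_0^{\sigma_1} \bigl( \norm{\partial_\sigma w_j}^2 + (w_j \,|\, H(\im\sigma) w_j) \bigr)\, \dif\sigma
    = \tfrac12 \bigl( n_j'(\sigma_1) - n_j'(0) \bigr) \leq \tfrac12 \norm{f}^2.
  \end{equation*}
  Together with (b), this shows that $\limsup_j \norm{w_j}_{H^1(X)} \leq C_m \norm{f}$.

  We turn to (c) for $w_j$.
  By Assumption~\ref{asm:bounce}(ii) and the Cauchy--Riemann equations, there is $r_0 > 0$ such that $\Im U(r + \im\sigma, x) \geq c r$ for $0 \leq r \leq r_0$ and $s \leq \sigma \leq \sigma_1$.
  Integrating \eqref{eq:dissipation}, we get
  \begin{equation}\label{eq:halfstrip}
    \int_s^{\sigma_1} \int_0^{r_0} r \norm{u_j(r + \im\sigma)}^2\, \dif r\, \dif\sigma \leq C h^2 n_j(s).
  \end{equation}
  Choose $\theta \in C^\infty_{\mathrm c}([0,r_0))$ equal to $1$ near $0$, and set
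  \begin{equation*}
    F(r,\sigma) \defn \theta(r) \bigl( \chi(\sigma) - \im r \chi'(\sigma) \bigr) u_j(r + \im\sigma),
    \qquad
    R \defn (\partial_r + \im\partial_\sigma) F.
  \end{equation*}
  As $u_j$ is holomorphic, $\abs{R} \leq C r \abs{u_j}$.
  We have $(\partial_r - \xi) \mathcal{F}F = \mathcal{F}R$, and therefore
  \begin{equation*}
    \mathcal{F}(\chi w_j)(\xi) = -\int_0^{r_0} \e^{-\xi r} (\mathcal{F}R)(r,\xi)\, \dif r.
  \end{equation*}
  For $\xi \geq 0$ the exponential is at most $1$.
  The Cauchy--Schwarz inequality in $r$, Plancherel's theorem and \eqref{eq:halfstrip} give \eqref{eq:radiation} for $w_j$, with a constant independent of $j$.

  Finally, choose a subsequence along which $w_j$ converges weakly in $H^1(X)$ for every eigenfunction $f$.
  By compactness it also converges in $C([0,\sigma_1]; L^2)$.
  The limit is linear in $f$ and satisfies (b) and (c).
  It satisfies \eqref{eq:weak} when $\phi$ takes values in some $\Ran \Pi_j$, and hence for all $\phi$.
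  The map extends to all $f \in L^2$ by continuity.
\end{proof}

Property (c) is the radiation condition: up to a small error, the Wick rotated mode oscillates in $\sigma$ with negative frequencies only.

\section{Flux and energy}\label{sec:flux}

Throughout this section $w = w_f$, and a prime denotes $\partial_\sigma$.
By elliptic regularity $w$ is smooth for $0 < \sigma < \sigma_1$.
We introduce the \emph{flux} and the \emph{energy}
\begin{equation*}
  J \defn \Im (w \,|\, h w'),
  \qquad
  E(\sigma) \defn \norm{h w'}^2 - h^2 \bigl( w \,\big|\, H(\im\sigma) w \bigr).
\end{equation*}

\begin{lemma}\label{lem:identities}
  The flux does not depend on $\sigma$, and
  \begin{align}
    J &= \tfrac12 h\, (f \,|\, B f), \label{eq:flux} \\
    h^2 n'' &= 4 \norm{h w'}^2 - 2E. \label{eq:virial}
  \end{align}
  For every $s > 0$ there is $c > 0$ such that
  \begin{equation}\label{eq:monotone}
    E' \geq c\, n \quad\text{on}\quad [s,\sigma_1).
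  \end{equation}
\end{lemma}
\begin{proof}
  Take $\phi = \theta(\sigma) w$ with a real cutoff $\theta$ in \eqref{eq:weak}.
  The imaginary part of the resulting identity and \eqref{eq:B} give the constancy of $J$ and \eqref{eq:flux}.
  The identity \eqref{eq:virial} follows from $w'' = H(\im\sigma) w$.
  So does
  \begin{equation*}
    E' = \bigl( w \,\big|\, (V' - h^2 q') w \bigr) - h^2 (\nabla_x w \,|\, a' \nabla_x w).
  \end{equation*}
  Now use \eqref{eq:a-monotone} and Assumption~\ref{asm:bounce}(ii).
\end{proof}

A standing wave would carry energy but no flux.
The radiation condition rules this out.

\begin{proposition}\label{prop:outgoing}
  Let $0 < s < \sigma_1$ and $\kappa > 0$.
  Then, for small $h$,
  \begin{equation*}
    E(s) \leq C \abs{J} + \kappa\, n(s).
  \end{equation*}
\end{proposition}
\begin{proof}
  Choose a real $\chi \in C^\infty_{\mathrm c}((s,\sigma_1))$ with $\int \chi^2 = 1$.
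  Let $\mu$ be the measure $\norm{\mathcal{F}(\chi w)(\xi)}^2\, \dif\xi$.
  By Thm.~\ref{thm:elliptic} and the monotonicity of $n$,
  \begin{equation*}
    \int (1 + h^4 \xi^4)\, \dif\mu \leq C n(s).
  \end{equation*}
  Furthermore $\int h\xi\, \dif\mu = J$.
  Using \eqref{eq:radiation} and the Cauchy--Schwarz inequality, we obtain
  \begin{equation*}
    \int \abs{h\xi}\, \dif\mu = -J + 2 \int_{\xi > 0} h\xi\, \dif\mu \leq \abs{J} + C h\, n(s).
  \end{equation*}
  For any $\lambda > 0$ we have $y^2 \leq \lambda \abs{y} + \lambda^{-2} y^4$.
  Hence
  \begin{equation*}
    \int \norm{h (\chi w)'}^2\, \dif\sigma = \int h^2 \xi^2\, \dif\mu \leq \lambda \abs{J} + C (\lambda h + \lambda^{-2})\, n(s).
  \end{equation*}
  Since $E$ is non-decreasing, \eqref{eq:virial} and two integrations by parts give
  \begin{equation*}
    E(s) \leq \int \chi^2 E\, \dif\sigma \leq 4 \int \norm{h (\chi w)'}^2\, \dif\sigma + C h^2 n(s).
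  \end{equation*}
  It remains to take $\lambda$ large and then $h$ small.
\end{proof}

We draw two consequences.
The first will be used in the lower bound.

\begin{proposition}\label{prop:top}
  Let $0 < s_0 < s_1 < \sigma_1$.
  Then $n(s_1) \leq C \abs{J} + \e^{-c/h} n(s_0)$.
\end{proposition}
\begin{proof}
  We may assume $n(s_1) > 0$.
  Let $s$ be the midpoint of $[s_0,s_1]$.
  If $E(s) \geq 0$, then \eqref{eq:monotone} and the monotonicity of $n$ give $E(s_1) \geq c\, n(s_1)$.
  Prop.~\ref{prop:outgoing} with $\kappa = c/2$ then shows that $n(s_1) \leq C \abs{J}$.

  Suppose that $E(s) < 0$.
  Then $-E(\sigma) \geq c \int_\sigma^s n$ for $\sigma \in [s_0,s]$.
  Put $k \defn -n'/n \geq 0$.
  Since $n'^2 \leq 4 n \norm{w'}^2$, it follows from \eqref{eq:virial} that
  \begin{equation*}
    -k'(\sigma) \geq \frac{-2E(\sigma)}{h^2 n(\sigma)} \geq \frac{c}{h^2} \int_\sigma^s \frac{n(\tau)}{n(\sigma)}\, \dif\tau.
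  \end{equation*}
  In particular $k$ decreases on $[s_0,s]$, so that $n(\tau) \geq n(\sigma) \e^{-k(\sigma)(\tau - \sigma)}$ in the integral.
  On the first two thirds of $[s_0,s]$ the integral is therefore at least $c/(1 + k(\sigma))$, which means that $-\bigl( (1+k)^2 \bigr)' \geq c h^{-2}$ there.
  Thus $1 + k \geq c/h$ on the first third, and $n(s_1) \leq \e^{-c/h} n(s_0)$.
\end{proof}

The second consequence is a non-trapping estimate.

\begin{proposition}\label{prop:nontrapping}
  Let $0 < s_0 < \sigma_1$, and let $\chi \in C^\infty(X)$ vanish near $\sigma = 0$ and equal $1$ for $\sigma \geq s_0$.
  Then
  \begin{equation*}
    \norm{\chi w}_{L^2(X)} \leq C h^{-1} \norm{P(\chi w)}_{L^2(X)}.
  \end{equation*}
\end{proposition}
\begin{proof}
  Put $y \defn \chi w$ and $p \defn Py$.
  Note that $p$ is supported in $\{\sigma \leq s_0\}$.
  Fix $s \in (s_0,\sigma_1)$ and let $\norm{\,\cdot\,}_*$ be the $L^2$ norm on $\{\sigma \leq s\}$.
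  The energy and flux of $y$ vanish near $\sigma = 0$ and coincide with $E$ and $J$ at $\sigma = s$.
  The computation in Lemma~\ref{lem:identities} shows that the derivative of the energy of $y$ is at least $c \norm{y}^2 - 2 \Re (y' \,|\, p)$.
  The derivative of its flux is $-h^{-1} \Im (y \,|\, p)$.
  By Thm.~\ref{thm:elliptic}, the $L^2$ norm of $h y'$ on $\{\sigma \leq s_0\}$ is at most $C (\norm{y}_* + \norm{p}_*)$.
  Consequently,
  \begin{equation*}
    c \norm{y}_*^2 \leq E(s) + C h^{-1} \norm{p}_* \bigl( \norm{y}_* + \norm{p}_* \bigr),
    \qquad
    \abs{J} \leq h^{-1} \norm{y}_* \norm{p}_*.
  \end{equation*}
  Also $n(s) \leq C \norm{y}_*^2$ by monotonicity.
  Prop.~\ref{prop:outgoing} with a small $\kappa$ now gives $\norm{y}_* \leq C h^{-1} \norm{p}_*$.
  For $\sigma \geq s$ we use $n(\sigma) \leq n(s)$.
\end{proof}

\section{Upper bound}

In this section and the next one we fix an admissible set $O$, and we write $\rho = \rho_O$ and $d = d(O)$.

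\begin{proposition}\label{prop:agmon}
  Suppose that $\supp u_f(0) \subset \overline{O}$ and let $w = w_f$.
  For some $\eta > 0$,
  \begin{equation}\label{eq:bottom}
    \norm{w}_{H^1_h(\{\sigma \leq \eta\})} \leq C h \norm{f}.
  \end{equation}
  For every $\varepsilon > 0$ and every multi-index $\alpha$, uniformly on compact subsets of $(0,\sigma_1) \times \Sigma$,
  \begin{equation}\label{eq:agmon}
    \abs{\partial^\alpha w} \leq C \e^{-(\min(\rho,d) - \varepsilon)/h} \norm{f}.
  \end{equation}
\end{proposition}
\begin{proof}
  For small $\eta > 0$ and $j = 1, \dots, 4$ define the compact sets
  \begin{equation*}
    X_j \defn \{\rho \leq d - j\eta\} \cup \{\sigma \leq (5-j)\eta\}.
  \end{equation*}
  Each of them is a neighbourhood of the next.
  By \eqref{eq:admissible}, $X_1 \subset \{\sigma < \sigma_0\}$ and $-V \geq c$ on $X_1$.
  Choose smooth cutoffs with values in $[0,1]$ such that $\zeta = 1$ on $X_2$, $\zeta = 0$ outside $X_1$, $\chi = 0$ on $X_4$ and $\chi = 1$ outside $X_3$.
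  Let
  \begin{equation*}
    \varphi \defn (1 - \eta) \min(\rho, d - 4\eta),
    \qquad
    \Lambda \defn \norm{\zeta \e^{\varphi/h} w}_{H^1_h(X)}.
  \end{equation*}
  Outside $X_4$ the weight $\varphi$ is equal to its maximum $\varphi_+$.

  Take $\phi = \zeta^2 \e^{2\varphi/h} w$ in \eqref{eq:weak}.
  Since $\varphi = 0$ on $\{0\} \times \overline{O}$, we have $\phi(0) = u_f(0)$.
  By \eqref{eq:charge}, the real part of \eqref{eq:weak} is Agmon's identity
  \begin{multline*}
    \int_X \Bigl( \abs{h \nabla (\zeta \e^{\varphi/h} w)}^2 + (h^2 q - V - \abs{\nabla\varphi}^2) \abs{\zeta \e^{\varphi/h} w}^2 \Bigr) \\
    = \tfrac12 h^2 \norm{f}^2 + h^2 \e^{2\varphi_+/h} \int_X \abs{\nabla\zeta}^2 \abs{w}^2.
  \end{multline*}
  The left side is at least $c \Lambda^2$.
  The function $P(\chi w) = [P,\chi] w$ lives on $X_3 \setminus X_4$, where $\zeta = 1$ and $\varphi = \varphi_+$.
  Its $L^2$ norm is therefore at most $C h \e^{-\varphi_+/h} \Lambda$, and Prop.~\ref{prop:nontrapping} gives
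  \begin{equation*}
    \norm{\chi w}_{L^2(X)} \leq C \e^{-\varphi_+/h} \Lambda.
  \end{equation*}
  As $\chi = 1$ on $\supp \nabla\zeta$, the last term in Agmon's identity is at most $C h^2 \Lambda^2$.
  Thus $\Lambda \leq C h \norm{f}$.
  This proves \eqref{eq:bottom}, as well as $\norm{\e^{\varphi/h} w}_{L^2(X)} \leq C h \norm{f}$.
  Since $\eta$ is arbitrarily small, \eqref{eq:agmon} follows from Thm.~\ref{thm:elliptic} applied on small balls.
\end{proof}

\section{Lower bound}\label{sec:lower}

\begin{proposition}\label{prop:lower}
  We have $\liminf_{h \to 0} h \log b_m(O) \geq -2d$.
\end{proposition}

The proof occupies the rest of this section.
We argue by contradiction and suppose that
\begin{equation}\label{eq:contra}
  b_m(O) \leq \e^{-2(d + c_0)/h}
\end{equation}
for some $c_0 > 0$, along a sequence $h \to 0$.
From now on $h$ belongs to this sequence.

Fix a smooth function $\phi_0 \geq 0$ on $\Sigma$ with $\{\phi_0 > 0\} = O$.
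By Prop.~\ref{prop:onto} there is $f$, depending on $h$, such that $u_f(0) = \phi_0$.
Let $w = w_f$.
It is smooth up to $\sigma = 0$.
Take $\phi = \theta(\sigma) \phi_0(x)$ in \eqref{eq:weak}, where $\theta(0) = 1$ and $\theta$ is supported close to $0$.
By \eqref{eq:charge} and \eqref{eq:bottom} we get $h^2 \norm{f}^2 \leq C h \norm{f}$, that is, $\norm{f} \leq C/h$.
Hence \eqref{eq:agmon}, \eqref{eq:flux} and \eqref{eq:contra} give, for every $\varepsilon > 0$,
\begin{equation}\label{eq:apriori}
  \abs{\partial^\alpha w} \leq C \e^{-(\min(\rho,d) - \varepsilon)/h},
  \qquad
  \abs{J} \leq C h^{-1} \e^{-2(d + c_0)/h}.
\end{equation}

We call an interior point of $X$ \emph{negligible} if, for some $c > 0$, the $L^2$ norm of $w$ on a neighbourhood of this point is $O(\e^{-(d+c)/h})$.
Negligible points form an open set.
By Thm.~\ref{thm:elliptic}, on each of its compact subsets $w$ and $\nabla w$ are uniformly $O(\e^{-(d+c)/h})$ for some $c > 0$.

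\begin{lemma}\label{lem:top}
  All points with $\sigma_0 < \sigma < \sigma_1$ are negligible.
\end{lemma}
\begin{proof}
  By \eqref{eq:admissible} and \eqref{eq:apriori}, $n(\sigma_0) \leq C \e^{-2(d - \varepsilon)/h}$ for every $\varepsilon > 0$.
  Apply Prop.~\ref{prop:top} with $s_0 = \sigma_0$ and any $s_1 > \sigma_0$, and use the monotonicity of $n$.
\end{proof}

Next we propagate this smallness down to the barrier.
The Carleman weights have to be arbitrarily small, or else the exponent $d$ would be lost.

\begin{lemma}\label{lem:allowed}
  All points of $\cA$ with $\sigma < \sigma_1$ are negligible.
\end{lemma}
\begin{proof}
  On $\cA$ consider the function
  \begin{equation*}
    \psi_0 \defn \sigma + \kappa \sqrt{V}.
  \end{equation*}
  Let $V > 0$, and let $\xi$ be a tangent vector with $\abs{\xi}^2 = V$.
  By \eqref{eq:a-monotone}, $\Hess \sigma = \frac12 \partial_\sigma (a^{-1}) \geq 0$.
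  Therefore
  \begin{align}
    2 \Hess \psi_0(\xi,\xi) + G(\nabla V, \nabla\psi_0)
    &\geq \partial_\sigma V + \kappa \frac{\Hess V(\xi,\xi)}{\sqrt{V}} + \kappa \frac{V \abs{\nabla V}^2 - G(\nabla V, \xi)^2}{2 V^{3/2}} \notag \\
    &\geq \partial_\sigma V - C \kappa \sqrt{V}. \label{eq:convex}
  \end{align}
  Since $\partial_\sigma V \geq c$ on $\cA$, we can fix $\kappa > 0$ such that the right side is positive.

  Suppose that the lemma is false.
  By Lemma~\ref{lem:top}, the non-negligible points of $\cA \cap \{\sigma < \sigma_1\}$ form a compact subset of the interior of $X$.
  Let $p_*$ maximize $\psi_0$ on this set.
  Then
  \begin{equation}\label{eq:above}
    \text{every interior point $p \in \cA$ with $\psi_0(p) > \psi_0(p_*)$ is negligible.}
  \end{equation}
  We use local coordinates $(\sigma,x)$ near $p_*$.
  Let $\mathcal{B}$ be the closed coordinate ball $\abs{p - p_*} \leq r$, and let $\mathcal{S}$ be the shell $r/2 \leq \abs{p - p_*} \leq r$.
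  We claim that for small $r$ there are a smooth function $\psi$ near $\mathcal{B}$ with $\psi(p_*) = 0$ and a number $\gamma > 0$ such that:
  \begin{enumerate}
    \item[(i)] for all small $\delta > 0$, the weight $\delta\psi$ satisfies the hypothesis of Thm.~\ref{thm:carleman} on $\mathcal{B}$;
    \item[(ii)] all points of $\mathcal{S} \cap \{\psi \geq -\gamma\}$ are negligible.
  \end{enumerate}
  For (i) we need
  \begin{equation}\label{eq:need}
    2 \Hess \psi(\xi,\xi) + 2\delta^2 \Hess \psi(\nabla\psi, \nabla\psi) + G(\nabla V, \nabla\psi) > 0
  \end{equation}
  whenever $\abs{\xi}^2 = V + \delta^2 \abs{\nabla\psi}^2$.

  If $V(p_*) > 0$, take $r$ so small that $V > 0$ on $\mathcal{B}$, and
  \begin{equation*}
    \psi \defn \psi_0 - \psi_0(p_*) - \abs{p - p_*}^4,
    \qquad
    \gamma \defn r^4/32.
  \end{equation*}
  For small $r$ and $\delta$, \eqref{eq:need} follows from \eqref{eq:convex} by continuity.
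  On $\mathcal{S} \cap \{\psi \geq -\gamma\}$ we have $\psi_0 - \psi_0(p_*) \geq r^4/32$, so \eqref{eq:above} gives (ii).

  If $V(p_*) = 0$, take
  \begin{equation*}
    \psi \defn V - 32 \kappa^{-2} \abs{p - p_*}^2,
    \qquad
    \gamma \defn 4 \kappa^{-2} r^2.
  \end{equation*}
  Now $\abs{\xi}^2 = O(r + \delta^2)$, while $G(\nabla V, \nabla\psi) = \abs{\nabla V}^2 + O(r) \geq c$.
  So \eqref{eq:need} holds for small $r$ and $\delta$.
  On $\mathcal{S} \cap \{\psi \geq -\gamma\}$ we have $V \geq 4 \kappa^{-2} r^2$, and hence $\psi_0 \geq \psi_0(p_*) - r + 2r$.
  Again \eqref{eq:above} gives (ii), and the claim is proven.

  A point of $\mathcal{B}$ with $V \geq -2\eta$, where $\eta$ is small, is joined to $\cA$ by a vertical segment of coordinate length $O(\eta)$ on which $\abs{V} \leq 2\eta$, unless it already lies in $\cA$.
  Thus $\rho \geq d - C_1 \eta^{3/2}$ at such a point, and by \eqref{eq:apriori}
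  \begin{equation}\label{eq:layer}
    \abs{w} + \abs{\nabla w} \leq C \e^{-(d - 2 C_1 \eta^{3/2})/h}
    \quad\text{on}\quad \mathcal{B} \cap \{V \geq -2\eta\}.
  \end{equation}
  By (ii), $\abs{w} + \abs{\nabla w} \leq C \e^{-(d + c_1)/h}$ on $\mathcal{S} \cap \{\psi \geq -\gamma\}$ for some $c_1 > 0$.
  We first fix $\delta$ so small that (i) holds and $\delta\psi \leq c_1/2$ on $\mathcal{B}$.
  We then fix $\eta \leq \gamma$ so small that $4 C_1 \sqrt{\eta} \leq \delta$.

  Choose a cutoff $\theta$ supported in $\mathcal{B} \cap \{V > -2\eta\}$ and equal to $1$ on $\{V \geq -\eta\}$ inside the ball of radius $r/2$.
  Consider a point of $\supp \nabla\theta$.
  Either it lies in $\mathcal{S} \cap \{\psi \geq -\gamma\}$, or $\psi \leq -\eta$ there.
  (Points with $V \leq -\eta$ occur only if $V(p_*) = 0$, and then $\psi \leq V$.)
  In the first case we use the bound given by (ii), and in the second case \eqref{eq:layer}.
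  We obtain
  \begin{equation*}
    \norm{\e^{\delta\psi/h} P(\theta w)}_{L^2(X)} \leq C \e^{-(d + c_2)/h},
    \qquad
    c_2 \defn \tfrac12 \min(c_1, \delta\eta).
  \end{equation*}
  By Thm.~\ref{thm:carleman}, the same bound, multiplied by $C h^{-1/2}$, holds for $\e^{\delta\psi/h} \theta w$.
  Near $p_*$ we have $\theta = 1$ and $\delta\psi \geq -c_2/2$.
  Hence $p_*$ is negligible, a contradiction.
\end{proof}

It remains to see that a solution with non-negative boundary values cannot decay this fast across the barrier.

\begin{proof}[Proof of Prop.~\ref{prop:lower}]
  Fix $s \in (\sigma_0,\sigma_1)$.
  By Lemmas~\ref{lem:top} and~\ref{lem:allowed}, the compact set
  \begin{equation*}
    Z \defn (\cA \cap \{\sigma \leq s\}) \cup \{\sigma = s\}
  \end{equation*}
  consists of negligible points.
  So there are $c_3 > 0$ and an open neighbourhood $\cU$ of $Z$, at a positive distance from $\{\sigma = 0\}$, such that
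  \begin{equation*}
    \abs{w} \leq \epsilon_h \defn \e^{-(d + c_3)/h}
    \quad\text{on}\quad \cU
  \end{equation*}
  for small $h$.
  Let $\cU' \subset \cU$ be a compact neighbourhood of $Z$, and $\Omega \defn \{0 < \sigma < s\} \setminus \cU'$.
  On $\overline{\Omega}$ we have $h^2 q - V \geq c$, so the maximum principle applies to $P$.
  On $\partial\Omega$ we have $-\epsilon_h \leq \Re w \leq C$.
  As $P$ is real, the function $W \defn \Re w + 2\epsilon_h$ satisfies
  \begin{equation*}
    \epsilon_h \leq W \leq C,
    \qquad
    PW \geq 0
    \quad\text{in}\quad \Omega.
  \end{equation*}

  The functions $S_h \defn -h \log W$ are uniformly bounded, and $PW \geq 0$ means that
  \begin{equation*}
    \abs{\nabla S_h}^2 \leq h^2 q - V + h \bigl( \partial_\sigma^2 + \dv a \nabla_x \bigr) S_h.
  \end{equation*}
  We integrate this against $\zeta^2$, where $\zeta \in C^\infty_{\mathrm c}(\Omega)$.
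  The last term contributes at most $h \int (\zeta^2 \abs{\nabla S_h}^2 + \abs{\nabla\zeta}^2)$, so
  \begin{equation*}
    \limsup_{h \to 0} \int \zeta^2 \abs{\nabla S_h}^2 \leq \int \zeta^2 (-V).
  \end{equation*}
  A subsequence of $S_h$ thus converges in $L^2_{\mathrm{loc}}(\Omega)$ to a function $S$ with $\abs{\nabla S}^2 \leq -V$ almost everywhere.
  In particular $S$ is locally Lipschitz.
  Its increment along a path in $\Omega$ is at most the length of this path in the metric $-VG$.

  Choose $x_0 \in O$ and a path from $(0,x_0)$ to $\cA$ of length less than $d + c_3$, which meets $\{\sigma = 0\}$ only at its starting point.
  We claim that $\limsup S \leq 0$ at $(0,x_0)$.
  Let $\psi \defn \lambda\sigma + \abs{x - x_0}^2$ in local coordinates, with $\lambda^2 > 1 + \max(-V)$.
  For small $\eta$ and $h$, the function $\e^{-\psi/h} - \e^{-\eta/h}$ is a subsolution of $P$ on $\{\psi < \eta\}$.
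  It is at most $1$ on $\{\sigma = 0\}$, where $W \geq \phi_0 \geq c$, and it vanishes on the rest of the boundary.
  So $W \geq c (\e^{-\psi/h} - \e^{-\eta/h})$ on $\{\psi < \eta\}$.
  This gives $S \leq \psi$ near $(0,x_0)$, and the claim follows.

  The path has to meet $Z$.
  Before it first reaches $\cU'$, it passes through a point $p \in \cU \cap \Omega$.
  By the above, $S(p) < d + c_3$.
  On the other hand $W \leq 3\epsilon_h$ near $p$, so that $S(p) \geq d + c_3$.
  This contradiction disproves \eqref{eq:contra}.
\end{proof}

\section{The instanton formula}

\begin{theorem}\label{thm:main}
  Suppose that Assumptions~\ref{asm:analytic} and~\ref{asm:bounce} hold.
  For every admissible open set $O \subset \Sigma$,
  \begin{equation}\label{eq:local}
    \lim_{m \to \infty} \frac{1}{m} \log b_m(O) = -2 d(O).
  \end{equation}
  If $\Sigma$ itself is admissible, then $\beta$ is Hilbert--Schmidt for large $m$, and
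  \begin{equation}\label{eq:global}
    \lim_{m \to \infty} \frac{1}{m} \log \cN
    = \lim_{m \to \infty} \frac{1}{m} \log (1 - \cP)
    = -4 d(\Sigma).
  \end{equation}
\end{theorem}
\begin{proof}
  Define $T_0 f \defn w_f(\sigma_0)$ and $T_1 f \defn \partial_\sigma w_f(\sigma_0)$.
  By \eqref{eq:flux},
  \begin{equation}\label{eq:factor}
    \beta = \im B = T_0^* T_1 - T_1^* T_0.
  \end{equation}
  Let $\supp u_f(0) \subset \overline{O}$.
  By \eqref{eq:admissible} and \eqref{eq:agmon}, for all $k$ and $\varepsilon > 0$,
  \begin{equation}\label{eq:T}
    \norm{T_0 f}_{H^k} + \norm{T_1 f}_{H^k} \leq C \e^{-(d(O) - \varepsilon)/h} \norm{f}.
  \end{equation}
  Hence $b_m(O) \leq C \e^{-2(d(O) - \varepsilon)/h}$.
  Together with Prop.~\ref{prop:lower}, this proves \eqref{eq:local}.

  For $O = \Sigma$ the estimate \eqref{eq:T} holds for all $f$.
  If $k > \frac12 \dim\Sigma$, the embedding $H^k \subset L^2$ is Hilbert--Schmidt.
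  So \eqref{eq:factor} gives
  \begin{equation*}
    b_m(\Sigma)^2 \leq \Tr \beta^* \beta \leq C \e^{-4(d(\Sigma) - \varepsilon)/h}.
  \end{equation*}
  This proves the statement about $\cN$.
  Finally, $\cN \to 0$ implies $1 - \cP = \cN (1 + o(1))$.
\end{proof}

Note that we did not assume the shortest geodesic to be unique or non-degenerate, and that the limits are taken through all values of $m$.
Thus different instantons never cancel at the level of the exponent.
In particular, for large $m$ the in and out vacua are different.

\begin{remark}\label{rem:reflectionless}
  Consider \eqref{eq:example} with constant $U_\infty$ and $v$, and with $a_1 = 0$, $q = 0$.
  Then
  \begin{equation*}
    d(\Sigma) = \int \max\bigl( U_\infty - v/\cos^2\sigma,\, 0 \bigr)^{1/2}\, \dif\sigma = \tfrac{\pi}{2} \bigl( \sqrt{U_\infty} - \sqrt{v} \bigr),
  \end{equation*}
  where the integral is over $[0,\pi/2)$.
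  This agrees with the exact solution, according to which a mode of frequency $\omega$ has
  \begin{equation*}
    \abs{\beta}^2 = \frac{\cosh^2 \bigl( \pi \sqrt{m^2 v - 1/4} \bigr)}{\sinh^2 (\pi\omega)}.
  \end{equation*}
  If instead $v < 0$, the same formula shows that $\beta = 0$ whenever $m^2 \abs{v} = j(j+1)$ with an integer $j$.
  These are the reflectionless backgrounds discussed in \cite{derezinski-gass}.
  So analyticity and time symmetry alone do not imply the existence of a finite limit in \eqref{eq:global}.
\end{remark}

\begin{remark}\label{rem:local}
  A common approximation freezes the spatial variable, solves the resulting homogeneous problem at each point and integrates over space; see the discussion in \cite{kohlfuerst}.
  For \eqref{eq:example} it predicts the exponent $4 d_{\mathrm{hom}}$, where
  \begin{equation*}
    d_{\mathrm{hom}} \defn \tfrac{\pi}{2} \min_\Sigma \bigl( \sqrt{U_\infty} - \sqrt{v} \bigr)
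  \end{equation*}
  is the length of the shortest \emph{vertical} segment from $\{\sigma = 0\}$ to $\cA$.
  Suppose that the minimum is attained at a point where $\nabla_x U_\infty \neq 0$.
  Then $\nabla_x V$ does not vanish identically along this segment.
  The first variation of its length is non-zero, so $d(\Sigma) < d_{\mathrm{hom}}$.
  By Thm.~\ref{thm:main}, the approximation then underestimates $\cN$ by the factor $\exp\bigl( 4m (d_{\mathrm{hom}} - d(\Sigma)) + o(m) \bigr)$.
\end{remark}

\begin{remark}
  Certain electric fields are covered as well.
  Add a spatial coordinate $z$, and consider a particle of mass $m$ in the potential $m\, e(x) \tanh t\, \dif z$ on an ultrastatic spacetime, with $e > 0$.
  This is a Sauter pulse whose strength varies in the transverse directions.
  The modes with zero momentum along $z$ obey \eqref{eq:kg} with $U = 1 + e(x)^2 \tanh^2 t$, which is of the form \eqref{eq:example}.
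  For these modes the instanton sits at the maximum $e_+$ of $e$, and \eqref{eq:global} gives the exponent
  \begin{equation*}
    4 d(\Sigma) = 2\pi \Bigl( \sqrt{1 + e_+^2} - e_+ \Bigr).
  \end{equation*}
  This is the value found in \cite{popov,dunne-schubert} for a homogeneous pulse of strength $m e_+$.
\end{remark}

\appendix
\section{Two estimates for semiclassical operators}

We recall two standard results, formulated for the operator $P$ of Sect.~\ref{sec:wick}.
In both of them $h$ is small.

\begin{theorem}[Interior estimates, see e.g.\ {\cite[Chap.~7]{zworski}}]\label{thm:elliptic}
  Let $\cU$ be an open subset of the interior of $X$ and let $\mathcal{K} \subset \cU$ be compact.
  Then, for $\abs{\alpha} \leq 2$,
  \begin{equation*}
    \norm{h^{\abs{\alpha}} \partial^\alpha y}_{L^2(\mathcal{K})} \leq C \bigl( \norm{Py}_{L^2(\cU)} + \norm{y}_{L^2(\cU)} \bigr).
  \end{equation*}
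  If $Py = 0$ in $\cU$, this holds for all $\alpha$.
  By the Sobolev embedding, $\sup_{\mathcal{K}} \abs{\partial^\alpha y} \leq C h^{-N} \norm{y}_{L^2(\cU)}$ in that case, for some $N$ depending on $\alpha$ and $\dim\Sigma$.
\end{theorem}

\begin{theorem}[Carleman estimate, see e.g.\ {\cite[Chap.~7]{zworski}}, \cite{lerousseau-lebeau}]\label{thm:carleman}
  Let $\mathcal{B}$ be a closed coordinate ball in the interior of $X$, and let $\varphi$ be a real smooth function near $\mathcal{B}$ with $\nabla\varphi \neq 0$.
  Suppose that
  \begin{equation*}
    2 \Hess \varphi(\xi,\xi) + 2 \Hess \varphi(\nabla\varphi, \nabla\varphi) + G(\nabla V, \nabla\varphi) > 0
  \end{equation*}
  for all tangent vectors $\xi$ over $\mathcal{B}$ with $\abs{\xi}^2 = V + \abs{\nabla\varphi}^2$ and $G(\xi, \nabla\varphi) = 0$.
  Then, for all smooth $y$ supported in $\mathcal{B}$,
  \begin{equation*}
    h^{1/2} \norm{\e^{\varphi/h} y}_{L^2(X)} \leq C \norm{\e^{\varphi/h} P y}_{L^2(X)}.
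  \end{equation*}
\end{theorem}

The expression in the hypothesis is half of the Poisson bracket of the real and imaginary parts of the principal symbol of $\e^{\varphi/h} P \e^{-\varphi/h}$.
In Lemma~\ref{lem:allowed} the condition $\nabla\varphi \neq 0$ holds because $\partial_\sigma \psi(p_*) > 0$.

\small
\begin{thebibliography}{99}

\bibitem{affleck}
Affleck, I.K., Alvarez, O., Manton, N.S.: Pair Production at Strong Coupling in Weak External Fields.
Nuclear Physics B \textbf{197}, 509--519 (1982)

\bibitem{agmon}
Agmon, S.: \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}.
Princeton University Press (1982)

\bibitem{amar}
Amar, S.: Feynman Propagators on Exponentially Decaying Perturbations of Stationary Spacetimes with Compact Cauchy Surface.
arXiv:2611.04133

\bibitem{brezin-itzykson}
Br\'ezin, E., Itzykson, C.: Pair Production in Vacuum by an Alternating Field.
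Physical Review D \textbf{2}, 1191--1199 (1970)

\bibitem{burq}
Burq, N.: Lower Bounds for Shape Resonances Widths of Long Range Schr\"odinger Operators.
American Journal of Mathematics \textbf{124}, 677--735 (2002)

\bibitem{chung}
Chung, D.J.H.: Classical Inflaton Field Induced Creation of Superheavy Dark Matter.
Physical Review D \textbf{67}, 083514 (2003)

\bibitem{dalla-venezia-martinez}
Dalla Venezia, M., Martinez, A.: Widths of Highly Excited Shape Resonances.
Annales Henri Poincar\'e \textbf{18}, 1289--1304 (2017)

\bibitem{datchev}
Datchev, K.: Quantitative Limiting Absorption Principle in the Semiclassical Limit.
Geometric and Functional Analysis \textbf{24}, 740--747 (2014)

\bibitem{derezinski-gass}
Derezi\'nski, J., Ga\ss, C.: Propagators in Curved Spacetimes from Operator Theory.
arXiv:2409.03279

\bibitem{derezinski-gerard}
Derezi\'nski, J., G\'erard, C.: \emph{Mathematics of Quantization and Quantum Fields}.
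Cambridge University Press (2013)

\bibitem{DS-static}
Derezi\'nski, J., Siemssen, D.: Feynman Propagators on Static Spacetimes.
Reviews in Mathematical Physics \textbf{30}, 1850006 (2018). arXiv:1608.06441

\bibitem{DS-QFT}
Derezi\'nski, J., Siemssen, D.: An Evolution Equation Approach to Linear Quantum Field Theory.
arXiv:1912.10692

\bibitem{dunne-schubert}
Dunne, G.V., Schubert, C.: Worldline Instantons and Pair Production in Inhomogeneous Fields.
Physical Review D \textbf{72}, 105004 (2005)

\bibitem{dykhne}
Dykhne, A.M.: Adiabatic Perturbation of Discrete Spectrum States.
Soviet Physics JETP \textbf{14}, 941--943 (1962)

\bibitem{evans-ishii}
Evans, L.C., Ishii, H.: A PDE Approach to Some Asymptotic Problems Concerning Random Differential Equations with Small Noise Intensities.
Annales de l'Institut Henri Poincar\'e C \textbf{2}, 1--20 (1985)

\bibitem{fecit}
Fecit, F.: Advances in the Worldline Approach to Quantum Field Theory: Strong Fields, Amplitudes and Gravity.
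arXiv:2603.19726

\bibitem{fedoryuk}
Fedoryuk, M.V.: \emph{Asymptotic Analysis: Linear Ordinary Differential Equations}.
Springer (1993)

\bibitem{gerard-wrochna}
G\'erard, C., Wrochna, M.: Analytic Hadamard States, Calder\'on Projectors and Wick Rotation near Analytic Cauchy Surfaces.
Communications in Mathematical Physics \textbf{366}, 29--65 (2019)

\bibitem{gravejat}
Gravejat, P., Lewin, M., S\'er\'e, \'E.: Derivation of the Magnetic Euler--Heisenberg Energy.
arXiv:1602.04047

\bibitem{grigis-martinez}
Grigis, A., Martinez, A.: Resonance Widths in a Case of Multidimensional Phase Space Tunneling.
Asymptotic Analysis \textbf{91}, 33--90 (2015)

\bibitem{helffer-sjostrand}
Helffer, B., Sj\"ostrand, J.: R\'esonances en limite semi-classique.
M\'emoires de la Soci\'et\'e Math\'ematique de France \textbf{24--25} (1986)

\bibitem{joye-kunz-pfister}
Joye, A., Kunz, H., Pfister, C.-E.: Exponential Decay and Geometric Aspect of Transition Probabilities in the Adiabatic Limit.
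Annals of Physics \textbf{208}, 299--332 (1991)

\bibitem{kato}
Kato, T.: Growth Properties of Solutions of the Reduced Wave Equation with a Variable Coefficient.
Communications on Pure and Applied Mathematics \textbf{12}, 403--425 (1959)

\bibitem{kohlfuerst}
Kohlf\"urst, C., Ahmadiniaz, N., Oertel, J., Sch\"utzhold, R.: Sauter--Schwinger Effect for Colliding Laser Pulses.
arXiv:2107.08741

\bibitem{kontsevich-segal}
Kontsevich, M., Segal, G.: Wick Rotation and the Positivity of Energy in Quantum Field Theory.
Quarterly Journal of Mathematics \textbf{72}, 673--699 (2021)

\bibitem{lerousseau-lebeau}
Le Rousseau, J., Lebeau, G.: On Carleman Estimates for Elliptic and Parabolic Operators. Applications to Unique Continuation and Control of Parabolic Equations.
ESAIM: Control, Optimisation and Calculus of Variations \textbf{18}, 712--747 (2012)

\bibitem{martinez}
Martinez, A.: Precise Exponential Estimates in Adiabatic Theory.
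Journal of Mathematical Physics \textbf{35}, 3889--3915 (1994)

\bibitem{molodyk-vasy}
Molodyk, M., Vasy, A.: The Feynman Propagator for Massive Klein--Gordon Fields on Radiative Asymptotically Flat Spacetimes.
arXiv:2510.04308

\bibitem{nakamura-taira}
Nakamura, S., Taira, K.: Essential Self-Adjointness of Klein--Gordon Type Operators on Asymptotically Static, Cauchy-Compact Spacetimes.
Communications in Mathematical Physics \textbf{398}, 1153--1169 (2023)

\bibitem{nenciu}
Nenciu, G.: Linear Adiabatic Theory. Exponential Estimates.
Communications in Mathematical Physics \textbf{152}, 479--496 (1993)

\bibitem{pickl-duerr}
Pickl, P., D\"urr, D.: On Adiabatic Pair Creation.
arXiv:0704.2133

\bibitem{popov}
Popov, V.S.: Pair Production in a Variable External Field (Quasiclassical Approximation).
Soviet Physics JETP \textbf{34}, 709--718 (1972)

\bibitem{vasy}
Vasy, A.: Essential Self-Adjointness of the Wave Operator and the Limiting Absorption Principle on Lorentzian Scattering Spaces.
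Journal of Spectral Theory \textbf{10}, 439--461 (2020)

\bibitem{zworski}
Zworski, M.: \emph{Semiclassical Analysis}.
Graduate Studies in Mathematics 138, American Mathematical Society (2012)

\end{thebibliography}
\end{document}
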